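\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{Tight frames of exponentially decaying Wannier functions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a self-adjoint elliptic operator in $\RR^n$ with periodic coefficients, and let $S$ be an isolated group of $m$ of its spectral bands. In 2008, P.~Kuchment proved that the corresponding spectral subspace has a $1$-tight frame formed by the lattice shifts of $l$ exponentially decaying composite Wannier functions. Here $l$ is the least dimension of a trivial bundle into which the Bloch bundle $\Lambda_S$ embeds. His proof completes $\Lambda_S$ to a trivial bundle and relies on theorems of Grauert, Kuiper and Bungart. We prove the theorem in all dimensions, with the same minimal $l$, using only approximation by trigonometric polynomials and the binomial series for $(1-t)^{-1/2}$. No complementary bundle is needed, and the Wannier functions are given by a formula.
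\end{abstract}

\section{Introduction}

Wannier functions provide a localized description of the states in an isolated part $S$ of the spectrum of a periodic operator. Ideally, they decay exponentially and their lattice shifts form an orthonormal basis of the spectral subspace $H_S$. W.~Kohn \cite{Kohn} constructed such bases in one dimension. In higher dimensions they exist only if the Bloch bundle $\Lambda_S$ is trivial, and D.~Thouless \cite{Thouless} observed in 1984 that this can fail. Time reversal symmetry guarantees triviality for a single band (G.~Nenciu \cite{Nenciu}), and for any number of bands when $n\leq 3$ (G.~Panati \cite{Panati}). P.~Kuchment \cite{Kuch} showed that exponential decay can always be kept if one accepts a redundant system. Two definitions are needed to state his result.

\begin{definition}
Vectors $\psi_j$ in a Hilbert space form a {\bf frame} if there are constants $A,B>0$ such that $A\|f\|^2\leq\sum_j|(f,\psi_j)|^2\leq B\|f\|^2$ for all $f$. The frame is {\bf $1$-tight} if one can take $A=B=1$.
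\end{definition}

\begin{definition}
The {\bf type} of a vector bundle is the least number of open sets that cover the base and over each of which the bundle is trivial. Its {\bf dimension} is the dimension of a fiber.
\end{definition}

The purpose of this note is to give a short proof of the following statement, which is the main theorem of \cite{Kuch}.

\medskip\noindent
{\bf Theorem \ref{T:main}.} {\em Let $L$ be a self-adjoint elliptic operator in $\RR^n$, $n\geq1$, periodic with respect to a lattice $\G$, and let $S$ be an isolated union of $m$ of its bands. Denote by $\tau$ the type of $\Lambda_S$, and by $l$ the least dimension of a trivial bundle that contains an equivalent copy of $\Lambda_S$. Then $m\leq l\leq\tau m\leq 2^nm$, and there are $l$ exponentially decaying composite Wannier functions $w_j$ whose shifts $w_{j,\g}=w_j(\cdot-\g)$, $\g\in\G$, form a $1$-tight frame in $H_S$. One has $l=m$ exactly when $\Lambda_S$ is trivial, and then this frame is an orthonormal basis.}
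\medskip

The proof in \cite{Kuch} finds a bundle $\Lambda'$ such that $\Lambda_S\oplus\Lambda'$ is trivial, and makes it analytic by Grauert's theorem. It then realizes $\Lambda'$ inside the ambient Hilbert bundle by the theorems of Kuiper and Bungart, orthonormalizes an analytic basis of the sum, and projects back to $\Lambda_S$. D.~Auckly and P.~Kuchment \cite{AK} used the same scheme to obtain $l\leq m+1$ for $n\leq3$. H.~Cornean, D.~Monaco and M.~Moscolari \cite{CMM} gave a constructive proof for $n\leq 3$, based on a two-step logarithm method. M.~Ludewig and G.~C.~Thiang \cite{LT} used Hilbert $C^*$-modules to treat groups of polynomial growth, with decay faster than any power. H.~Cornean, B.~Helffer and R.~Purice \cite{CHP} obtained tight frames in every dimension from an embedding theorem for smooth bundles, again in the smooth category.

The argument below works with $\Lambda_S$ alone. The topological information is converted into one strict inequality, $\|Q(k)\|<1$, for an explicit operator function of the quasi-momentum $k$. Being strict, the inequality survives when the data are replaced by trigonometric polynomials, and again when $k$ is made slightly complex. The series for $(I-Q)^{-1/2}$ then produces the frame.

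The ingredients are old. Normalization by an inverse square root goes back to P.-O.~L\"owdin \cite{Lowdin}, and its use on projected trial functions to J.~des Cloizeaux \cite{dC}. In frame theory it is the passage to the canonical tight frame \cite{Chr}; for the decay of such frames see \cite{JS}, and for a related use in magnetic problems see \cite{CHP}. The closest earlier argument that we know is Lemma 2.3 of H.~Cornean, I.~Herbst and G.~Nenciu \cite{CHN}, where a continuous orthonormal {\em basis} of a {\em trivial} Bloch bundle is made analytic by smoothing, projecting and orthonormalizing. That lemma could replace Grauert's theorem for $\Lambda_S\oplus\Lambda'$, but an analytic complement $\Lambda'$ would still have to be constructed. What we add is the observation that the same idea applies directly to a redundant family, provided one normalizes by an operator on the fiber instead of by the Gram matrix, which is now singular. This removes the complement and everything that was needed to build it.

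Sections \ref{S:notions} and \ref{S:wannier} recall the Floquet theory and Fourier analysis that any proof uses. The theorem is proved in Section \ref{S:frames}, and Section \ref{S:conclusion} collects some remarks.

\section{Basic notions and preliminary facts}\label{S:notions}

Let $a_1,\dots,a_n$ be a basis of $\G$, let $\W$ be a bounded fundamental domain, and put $\HH=L^2(\W)$. Inner products are linear in the first argument. We write $\G^*$ for the dual lattice, $\T^*=\RR^n/\G^*$ for the torus of quasi-momenta, and $dk$ for its Haar measure of total mass one. Functions of $k$ are called periodic if they are $\G^*$-periodic, and
$$
\D_a=\{k\in\CC^n:\ |\mathrm{Im}\,k|<a\}.
$$

The {\bf Bloch-Floquet transform}
$$
\hat f(k)=\sum_{\g\in\G}f(\cdot+\g)|_{\W}\;e^{-ik\cdot\g}
$$
is a Fourier series with coefficients in $\HH$. Hence it is a unitary map of $L^2(\RR^n)$ onto $L^2(\T^*,\HH)$, it turns the shift $f\mapsto f(\cdot-\g)$ into multiplication by $e^{-ik\cdot\g}$, and its inverse is given by
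\begin{equation}\label{E:inverse}
f(\cdot+\g)|_{\W}=\int_{\T^*}e^{ik\cdot\g}\hat f(k)\,dk .
\end{equation}

As in \cite{Kuch}, the coefficients of $L$ are assumed regular enough for the usual Floquet theory to apply (smoothness suffices); see \cite{Kuch_book} or \cite[Section XIII.16]{RS}. Thus the transform turns $L$ into the direct integral of operators $L(k)$ in $\HH$, obtained by letting $L$ act on functions with $u(x+\g)=e^{ik\cdot\g}u(x)$. For real $k$ these operators are self-adjoint with discrete spectrum, and the ranges of their ordered eigenvalues are the {\bf bands}. A union $S$ of $m$ bands is {\bf isolated} if it lies at a positive distance from all other bands. Each $L(k)$ then has exactly $m$ eigenvalues in $S$, counted with multiplicity. The following classical fact is all that we use about $L$.

\begin{proposition}\label{P:floquet}
For some $a>0$ there is a periodic analytic function $P(k)$ on $\D_a$, with values in the bounded operators on $\HH$, such that for real $k$ the operator $P(k)$ is the orthogonal projector onto an $m$-dimensional subspace $\Lambda(k)$, and
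$$
H_S=\{f\in L^2(\RR^n):\ \hat f(k)\in\Lambda(k)\mbox{ for almost all }k\in\T^*\}.
$$
\end{proposition}

\begin{proof}
Choose a contour $\mathcal C$, possibly with several components, that encloses $S$ and separates it from the other bands. Put
$$
P(k)=\frac1{2\pi i}\oint_{\mathcal C}(\zeta-L(k))^{-1}d\zeta .
$$
For real $k$ this is the spectral projector of $L(k)$ for $S$, which gives the description of $H_S$. The operator $L(k)$ is periodic in $k$. Its conjugate $e^{-ik\cdot x}L(k)e^{ik\cdot x}=L(x,D+k)$ is a polynomial in $k$, acting on a fixed Sobolev space of $\G$-periodic functions. Invertibility is an open condition and inversion is analytic. By compactness of $\mathcal C\times\T^*$, the resolvent therefore exists and is analytic for $\zeta\in\mathcal C$ and $k$ in some $\D_a$.
\end{proof}

The spaces $\Lambda(k)$, $k\in\T^*$, are the fibers of the {\bf Bloch bundle} $\Lambda_S$. It is locally trivial, since $P(k)$ maps $\Lambda(k_0)$ isomorphically onto $\Lambda(k)$ whenever $\|P(k)-P(k_0)\|<1$.

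\section{Wannier functions}\label{S:wannier}

\begin{definition}
A {\bf composite Wannier function} is a function $w\in L^2(\RR^n)$ whose transform $\hat w$ is a section of $\Lambda_S$. It {\bf decays exponentially} if $\|w\|_{L^2(\W+\g)}\leq Ce^{-c|\g|}$ for some $C,c>0$ and all $\g\in\G$.
\end{definition}

Two standard properties of Fourier series will be used. We write $w_\g=w(\cdot-\g)$.

\begin{lemma}\label{L:fourier}
Let $w\in L^2(\RR^n)$.
\begin{enumerate}
\item If $\hat w$ extends to a periodic analytic function on some $\D_b$, then $w$ decays exponentially.
\item If $\hat w$ is bounded on $\T^*$, then for every $f\in L^2(\RR^n)$
\begin{equation}\label{E:parseval}
\sum_{\g\in\G}|(f,w_\g)|^2=\int_{\T^*}|(\hat f(k),\hat w(k))|^2\,dk .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<c<b$ and $\g\neq0$. By Cauchy's theorem and periodicity, one may replace $k$ by $k+ic\g/|\g|$ in the formula (\ref{E:inverse}) for $w$. This gives
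$$
\|w\|_{L^2(\W+\g)}\leq e^{-c|\g|}\max_{|\mathrm{Im}\,k|\leq c}\|\hat w(k)\|.
$$
For the second claim, note that
\begin{equation}\label{E:coeff}
(f,w_\g)=\int_{\T^*}e^{ik\cdot\g}(\hat f(k),\hat w(k))\,dk .
\end{equation}
So (\ref{E:parseval}) is Parseval's identity for the square integrable function $(\hat f(k),\hat w(k))$.
\end{proof}

\section{Composite bands and tight frames}\label{S:frames}

We first express the number $l$ in terms of vector functions.

\begin{definition}
A family of continuous functions $s_1,\dots,s_p:\T^*\to\HH$ is {\bf total} if, for every $k$, no nonzero vector of $\Lambda(k)$ is orthogonal to all the $s_j(k)$.
\end{definition}

The $s_j$ are not required to be sections of $\Lambda_S$. The next lemma is elementary bundle theory (compare \cite[Chapter 3]{Hus}).

\begin{lemma}\label{L:count}
The least size $l$ of a total family equals the least dimension of a trivial bundle containing an equivalent copy of $\Lambda_S$. It satisfies $m\leq l\leq\tau m$, and $l=m$ if and only if $\Lambda_S$ is trivial. Moreover, $\tau\leq n+1\leq2^n$.
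\end{lemma}

\begin{proof}
A total family defines an embedding of $\Lambda_S$ into $\T^*\times\CC^p$ by
\begin{equation}\label{E:embed}
\Lambda(k)\ni u\mapsto\big((u,s_1(k)),\dots,(u,s_p(k))\big).
\end{equation}
Conversely, the $j$th component of any embedding is a linear functional on each $\Lambda(k)$, and so equals $(\cdot,s_j(k))$ for a unique $s_j(k)\in\Lambda(k)$. Expanding $s_j$ in a local continuous orthonormal basis shows that it is continuous, and injectivity means that the family is total. An embedding requires $p\geq m$, and for $p=m$ it is the same thing as a trivialization.

Let $U_1,\dots,U_\tau$ be a trivializing open cover. Over $U_i$ choose a continuous basis $e_{i,1},\dots,e_{i,m}$ of unit vectors. Let $\rho_i$ be a continuous function on $\T^*$ that is positive on $U_i$ and zero elsewhere. The $\tau m$ functions $\rho_ie_{i,r}$, extended by zero, are continuous and span every fiber. Hence they are total.

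Finally, take distinct points $\zeta_0,\dots,\zeta_n$ on the unit circle. The sets
$$
\{k\in\T^*:\ e^{ik\cdot a_r}\neq\zeta_i\mbox{ for }r=1,\dots,n\},\qquad i=0,\dots,n,
$$
cover $\T^*$, because $n$ numbers cannot take $n+1$ different values. Each set is homeomorphic to an open cube, and every vector bundle over a cube is trivial.
\end{proof}

We now prove the main result.

\begin{theorem}\label{T:main}
Let $L$ be a self-adjoint elliptic operator in $\RR^n$, $n\geq1$, periodic with respect to a lattice $\G$, and let $S$ be an isolated union of $m$ of its bands. Denote by $\tau$ the type of $\Lambda_S$, and by $l$ the least dimension of a trivial bundle that contains an equivalent copy of $\Lambda_S$. Then $m\leq l\leq\tau m\leq 2^nm$, and there are exponentially decaying composite Wannier functions $w_1,\dots,w_l$ whose shifts $w_{j,\g}=w_j(\cdot-\g)$ satisfy
\begin{equation}\label{E:tight}
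\sum_{j=1}^l\sum_{\g\in\G}|(f,w_{j,\g})|^2=\|f\|^2\qquad\mbox{for all }f\in H_S.
\end{equation}
One has $l=m$ exactly when $\Lambda_S$ is trivial, and then the $w_{j,\g}$ form an orthonormal basis of $H_S$.
\end{theorem}

\begin{proof}
Lemma \ref{L:count} gives the statements about $l$ and a total family $s_1,\dots,s_l$. Multiplying the family by a small constant, we may assume that $\sum_j\|s_j(k)\|^2\leq1$ for all $k$. Put
$$
G(k)=\sum_{j=1}^l(\cdot,s_j(k))\,s_j(k),\qquad Q(k)=P(k)\big(I-G(k)\big)P(k).
$$
The self-adjoint operator $Q(k)$ vanishes on $\Lambda(k)^\perp$, and
\begin{equation}\label{E:form}
\big((I-Q(k))v,v\big)=\sum_j|(v,s_j(k))|^2\qquad\mbox{for }v\in\Lambda(k).
\end{equation}
For a unit vector $v$ the right side lies in $(0,1]$. Thus the eigenvalues of $Q(k)$ on the finite dimensional space $\Lambda(k)$ lie in $[0,1)$. By compactness,
\begin{equation}\label{E:key}
\max_{k\in\T^*}\|Q(k)\|<1 .
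\end{equation}

Inequality (\ref{E:key}) persists under uniformly small changes of the $s_j$, and (\ref{E:form}) holds for any $s_j$. Replacing the $s_j$ by their Fej\'er means, we may therefore assume that they are trigonometric polynomials with coefficients in $\HH$. Then $G$ is a trigonometric polynomial with operator coefficients. Hence $s_j$, $G$ and $Q$ extend to periodic analytic functions on $\D_a$. By continuity and periodicity, $\sup_{\D_b}\|Q\|<1$ for some $0<b\leq a$.

The coefficients of the binomial series for $(1-t)^{-1/2}$ lie in $(0,1]$, so the series
$$
R(k)=\big(I-Q(k)\big)^{-1/2}=\sum_{r=0}^\infty\binom{2r}{r}4^{-r}\,Q(k)^r
$$
converges uniformly on $\D_b$. Consequently the functions
\begin{equation}\label{E:phi}
\phi_j(k)=R(k)P(k)s_j(k),\qquad j=1,\dots,l,
\end{equation}
are periodic and analytic on $\D_b$.

Fix a real $k$ and drop it from the notation. The operator $R$ is self-adjoint, commutes with $P$, and satisfies $R(I-Q)R=I$. So $\phi_j\in\Lambda(k)$. For $u\in\Lambda(k)$, formula (\ref{E:form}) with $v=Ru$ gives
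\begin{equation}\label{E:fiber}
\sum_j|(u,\phi_j)|^2=\sum_j|(Ru,s_j)|^2=\big((I-Q)Ru,Ru\big)=\|u\|^2 .
\end{equation}

Define $w_j$ by $\hat w_j=\phi_j$. These are composite Wannier functions, and they decay exponentially by Lemma \ref{L:fourier}. For $f\in H_S$, take $u=\hat f(k)$ in (\ref{E:fiber}) and integrate over $\T^*$. By (\ref{E:parseval}), the result is (\ref{E:tight}).

If $l=m$, the isometry $u\mapsto((u,\phi_j(k)))_j$ of $\Lambda(k)$ into $\CC^m$ is unitary. Its adjoint sends the standard basis to the vectors $\phi_j(k)$, which are therefore orthonormal. By (\ref{E:coeff}) the $w_{j,\g}$ are orthonormal, and by (\ref{E:tight}) they are complete in $H_S$.
\end{proof}

The number $l$ cannot be lowered, even if tightness is dropped and the decay is weakened.

\begin{proposition}
Let $v_1,\dots,v_p\in H_S$ satisfy $\sum_\g\|v_j\|_{L^2(\W+\g)}<\infty$. If their shifts form a frame in $H_S$, then $p\geq l$.
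\end{proposition}

\begin{proof}
The transforms $\hat v_j$ are continuous, so it suffices to show that they are total. Suppose that a unit vector $u\in\Lambda(k_0)$ is orthogonal to all the $\hat v_j(k_0)$. Let $\hat f(k)=P(k)u$ on the $\varepsilon$-ball about $k_0$, and $\hat f(k)=0$ elsewhere. Then $f\in H_S$, and (\ref{E:parseval}) shows that $\|f\|^{-2}\sum_{j,\g}|(f,v_{j,\g})|^2\to0$ as $\varepsilon\to0$. This contradicts the lower frame bound.
\end{proof}

\section{Conclusion}\label{S:conclusion}

\begin{enumerate}
\item The trigonometric polynomials $s_j$ are the transforms of compactly supported functions. The Wannier functions are obtained by projecting these to $H_S$ and normalizing by (\ref{E:phi}). For a single band and real $k$, the formula reduces to
$$
\phi_j=Ps_j\Big/\Big(\sum_i\|Ps_i\|^2\Big)^{1/2}.
$$

\item Only Proposition \ref{P:floquet} was used about $L$. The proof thus applies without change wherever that proposition holds, for instance to systems and to periodic operators on graphs or on $\ZZ^n$-coverings of compact manifolds.

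\item It makes no difference whether the embedding that defines $l$ is required to be continuous or analytic. For the polynomials $s_j$, the map $u\mapsto((u,s_j(\bar k)))_j$ depends analytically on $k\in\D_b$. It is injective on the range of $P(k)$, because a vector $u$ in its kernel satisfies $G(k)u=0$, hence $Q(k)u=u$, hence $u=0$.

\item Whitney's projection argument gives the classical sharper bound $l\leq m+\lfloor n/2\rfloor$. For polynomial $s_j$, (\ref{E:embed}) is a smooth map from the total space of $\Lambda_S$, of real dimension $n+2m$, to $\CC^l$. If $2l>n+2m$, its image has measure zero and omits some vector $\xi$. The image is invariant under complex scalars, so it meets $\CC\xi$ only at zero. Passing to $\CC^l/\CC\xi$ gives an embedding of smaller dimension, which is impossible. This recovers the counts $m+1$ for $n\leq3$ and $m+2$ for $n=4$ of \cite{AK}.

\item Like the theorem of \cite{Kuch}, Theorem \ref{T:main} asserts some positive rate of exponential decay. The strip $\D_b$ may be narrower than the strip of analyticity of $P(k)$, and we make no claim about the best rate, which is discussed in \cite{AK,CMM}.
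\end{enumerate}

\end{document}
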